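\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\large\bf Phases in extended neutralino sectors:\\
exact reconstruction of several complex masses\\
and of the singlet coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We invert the tree-level relation between neutralino masses and Lagrangian
parameters when $k$ complex Majorana masses are unknown, extending the MSSM
reconstruction of $M_1$, which is the case $k=1$. In any model, $2k$ physical
masses allow at most $(2k)!$ isolated solutions, and this bound is optimal. For
a generic mass matrix one further mass selects a single solution, which is read
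off the null vector of an explicit Hermitian matrix. We then solve the NMSSM
with phases, for a given chargino sector. If the singlet coupling $\lambda$ is
known, four generic masses give exactly 24 complex solutions for the bino and
singlino masses. The fifth mass fixes both uniquely, up to CP conjugation when
the chargino sector conserves CP. If $\lambda$ is also unknown, every spectrum
has at most 64 solutions, and a generic one has exactly 64 complex solutions.
Their values of $\lambda^2$ are the non-zero roots of one determinant. No
expansion in the mixing and no scan over parameters is involved.
\end{abstract}

\section{Introduction}

The neutralinos of a supersymmetric model are mixtures of gauginos, Higgsinos
and any neutral singlet fermions that the model contains. Their masses are the
singular values of a complex symmetric matrix, and so depend on CP phases as
well as on moduli. Going back from the masses to the Lagrangian means solving
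coupled polynomial equations. A fit can find some of the solutions, but it does
not tell how many there are or whether all have been found.

In the minimal model (MSSM) the problem is well understood. Kneur and Moultaka
treated real parameters in ref.~\cite{KM1} and complex ones in
ref.~\cite{KM2}. They showed that, once $M_2$, $\mu$ and $\tan\beta$ are known
from the charginos \cite{charginos}, two neutralino masses give the complex bino
mass $M_1$ up to a twofold ambiguity. Choi, Kalinowski, Moortgat-Pick and Zerwas
\cite{CKMZ} observed that each mass confines $M_1$ to a circle, so that a third
mass removes the ambiguity in general. Such inversions are also needed in
on-shell renormalization \cite{CDKX}.

These constructions rely on the fact that only one complex entry of the mass
matrix is unknown. This is no longer true in the next-to-minimal model (NMSSM)
\cite{NMSSM}, where the charginos leave undetermined $M_1$, a complex singlino
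mass $M_S$ and a coupling $\lambda$. For real parameters, the $5\times5$ matrix
has been diagonalized by expanding in the singlet mixing \cite{CMZ}, and mass
inputs have been used to fix one-loop counterterms \cite{BBBC}. We know of no
exact inversion of this matrix with phases, nor of a count of its solutions.

The present paper gives both. We first solve the problem for any number $k$ of
unknown complex diagonal entries in a matrix of any size. The twofold ambiguity
of ref.~\cite{KM2} becomes a $(2k)!$-fold one, and the circles of
ref.~\cite{CKMZ} are replaced by a Hermitian eigenvalue problem. We then treat
the NMSSM, first with $\lambda$ given and then with all five remaining real
parameters extracted from the five neutralino masses.

The closest mathematical result is Friedland's \cite{Friedland}: prescribing the
off-diagonal entries and the \emph{eigenvalues} of an $n\times n$ complex matrix
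leaves between one and $n!$ choices of diagonal. It does not cover singular
values, which are what is measured when phases are present. Our elimination tool
is Dixon's determinant \cite{Dixon,DE}, whose use as an eigenvalue solver is
also known (see e.g. ref.~\cite{GT}). What is new is its Hermitian form for
Majorana spectra, the counts of solutions and the uniqueness statements. We work
at tree level with exact input masses, and all results are derived analytically.

Section 2 fixes the phase conventions. Section 3 contains the general inversion
and section 4 the NMSSM. We conclude in section 5. Two algebraic computations
needed in section 4 are given in the appendix.

\section{Phases in the gaugino and singlino Lagrangian}

The NMSSM superpotential contains $\lambda SH_uH_d+\kappa S^3/3$, which gives
$\mu=\lambda\langle S\rangle$ and $M_S=2\kappa\langle S\rangle$. We keep $\mu$,
$M_S$ and $\lambda$ independent, so that more general singlet superpotentials
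are included. As in ref.~\cite{CKMZ} we use the Higgsino combinations
$\tilde H_a=\cos\beta\,\tilde H_d-\sin\beta\,\tilde H_u$ and
$\tilde H_b=\sin\beta\,\tilde H_d+\cos\beta\,\tilde H_u$. In the basis
$(\tilde B,\tilde W_3,\tilde H_a,\tilde H_b,\tilde S)$ the mass matrix is
\begin{equation}
M=\begin{pmatrix}
M_1&0&-m_Zs_W&0&0\\
0&M_2&m_W&0&0\\
-m_Zs_W&m_W&\mu\sin2\beta&-\mu\cos2\beta&0\\
0&0&-\mu\cos2\beta&-\mu\sin2\beta&-\lambda v\\
0&0&0&-\lambda v&M_S
\end{pmatrix},
\label{M5}
\end{equation}
with $v\simeq174$ GeV. The phase of $\tilde S$ has been used to make
$\lambda>0$. One can still rotate the gauginos and the singlino by a common
phase and the Higgsinos by the opposite one. We use this freedom to make
$\mu>0$, so that $M_1$, $M_2$ and $M_S$ carry the three physical phases. In the
notation of ref.~\cite{KM2}, $\arg M_2=\Phi_\mu$ and
$\arg M_1=\Phi_{M_1}+\Phi_\mu$. It will be convenient to write
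\begin{equation}
b=m_Z^2s_W^2,\quad w=m_W^2,\quad \ell=\lambda^2v^2,\quad
\sigma=\mu\sin2\beta,\quad \tau=\mu^2\cos^22\beta .
\end{equation}

\section{Extracting several complex mass parameters}

\subsection{Chargino sector}

The singlet does not enter the chargino matrix, so this step is the same as in
refs.~\cite{KM2,charginos}. Let $\Sigma$ and $\Delta$ be the sum and difference
of the squared chargino masses, and $\phi_L$ the left mixing angle. Then
\begin{gather}
|M_2|^2+\mu^2=\Sigma-2w,\qquad
|M_2|^2-\mu^2=\Delta\cos2\phi_L+2w\cos2\beta,\nonumber\\
|M_2\,\mu-w\sin2\beta|^2=M_{\chi_1}^2M_{\chi_2}^2 .
\label{charg}
\end{gather}
Given $\tan\beta$, which can itself be traded for the right mixing angle
\cite{charginos}, these fix $\mu$, $|M_2|$ and $\re M_2$. No mass can fix the
sign of $\im M_2$, since conjugating all parameters leaves the spectrum
unchanged. We choose this sign once, and regard $M_2$, $\mu$ and $\tan\beta$ as
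known.

\subsection{Neutralino sector}

Consider, in any model, a symmetric $n\times n$ matrix
\begin{equation}
M=M_0+\mathrm{diag}(X_1,\dots,X_k,0,\dots,0),
\end{equation}
with a known background $M_0$ and unknown complex masses $X_a$. Let $\bar M$ be
its complex conjugate with each $X_a^*$ replaced by an independent variable
$Y_a$. We put $\nu=2k$ and order the unknowns as
$z=(z_1,\dots,z_\nu)=(X_1,\dots,X_k,Y_k,\dots,Y_1)$. The squared masses are the
roots of
\begin{equation}
P(x;z)=\det(x-\bar MM)=(-1)^n\det S(\sqrt x),\qquad
S(p)=\begin{pmatrix}M&-p\\-p&\bar M\end{pmatrix}.
\label{PS}
\end{equation}
With $\tilde z=(z_\nu^*,\dots,z_1^*)$ one has
\begin{equation}
P(x;z)^*=P(x^*;\tilde z).
\label{reality}
\end{equation}
A complex solution $z$ is called \emph{physical} if $z=\tilde z$, i.e.
$Y_a=X_a^*$. The word \emph{generic} will mean outside a proper algebraic
subset. Such a subset has measure zero, also among real masses and among
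physical parameters.

Each $z_j$ occurs only once in $S$, so $P$ is of degree one in each of them. We
homogenize $P$ and let each $z_j$ range over the Riemann sphere $\PP^1$. A point
of $(\PP^1)^\nu$ is finite exactly when $P$ has degree $n$ in $x$ there. We call
the background \emph{regular} if there is no point at which $P$ vanishes for all
$x$.

Take $\nu+1$ squared masses $x_0,\dots,x_\nu$, in any order, and let $f_i(z)$ be
the divided difference of $P$ at $x_0,\dots,x_i$. The equations
$f_0=\dots=f_\nu=0$ say that $\prod_i(x-x_i)$ divides $P$, also when some masses
coincide. Following Dixon, introduce a second point $z'$, the mixed points
$z^{[r]}=(z'_1,\dots,z'_r,z_{r+1},\dots,z_\nu)$, and
\begin{equation}
\Theta(z',z)=\frac{\det\big[f_i(z^{[r]})\big]_{i,r=0,\dots,\nu}}
{\prod_{j}(z'_j-z_j)} .
\label{Theta}
\end{equation}
The numerator has two equal columns when $z'_j=z_j$, so $\Theta$ is a
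polynomial. Counting the columns in which each variable occurs shows that its
degree is at most $j-1$ in $z_j$ and at most $\nu-j$ in $z'_j$. Let $V(z)$ be
the vector of the $\nu!$ monomials $\prod_jz_j^{b_j}$ with $0\le b_j\le j-1$. We
define a $\nu!\times\nu!$ matrix $\HH$, which depends only on $M_0$ and the
masses, by
\begin{equation}
i^k\,\Theta(z',z)=V(z'_\nu,\dots,z'_1)^T\,\HH\,V(z_1,\dots,z_\nu).
\label{Hdef}
\end{equation}
The numerator of (\ref{Theta}) equals $\det[P(x_i;z^{[r]})]$ divided by the
Vandermonde determinant of the $x_i$. Hence the entries of $\HH$ are symmetric
in the $x_i$, and of degree at most $n-\nu$ in each.

For real $x_i$, eq.~(\ref{reality}) shows that conjugation exchanges the pair
$(z',z)$ with $(\tilde z,\tilde z')$ and reverses the $2k+1$ columns. Thus
$\Theta(z',z)^*=(-1)^k\Theta(\tilde z,\tilde z')$, which says that $\HH$ is
Hermitian. This matrix solves the inversion problem in the following sense.

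\medskip\noindent
{\bf i)} {\it The equations $f_0=\dots=f_\nu=0$ have a solution $z$ in
$(\PP^1)^\nu$ if and only if
\begin{equation}
\det\HH=0,
\label{sumrule}
\end{equation}
and then $\HH V(z)=0$. If the null space of $\HH$ is one-dimensional, the
solution is unique. If moreover it is finite and the $x_i$ are real, it is
physical.}
\medskip

Indeed, if $z$ is a solution the first column in (\ref{Theta}) vanishes for all
$z'$, so $\HH V(z)=0$. By homogeneity this includes points at infinity. The last
column gives a left null vector in the same way. The right null vector
determines $z_2,\dots,z_\nu$ and the left one $z_1,\dots,z_{\nu-1}$, so two
distinct solutions force a null space of dimension at least two. Since
$\tilde z$ is a solution together with $z$, a unique solution is physical.

For the converse we use a standard fact \cite{GKZ}. For $\nu+1$ multilinear
forms on $(\PP^1)^\nu$ there is an irreducible polynomial in their coefficients,
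the resultant, which vanishes exactly when they have a common zero. It has
degree $\nu!$ in the coefficients of each form. Built from arbitrary such forms,
$\det\HH$ has these same degrees and vanishes whenever the resultant does. It is
therefore a constant times the resultant.

One example shows that the constant is not zero. Take for the $f_i$ the
coefficients of $\prod_j(T+z_j)$ in $T$. If $z'_i=z_j$ with $i\le j$, the
$\nu+1$ polynomials attached to the points $z^{[r]}$ share a factor and are
linearly dependent. They are independent for $z'_j=0$, $z_j=1$. Comparing
degrees gives $\Theta=c\prod_{i<j}(z'_i-z_j)$ with $c\ne0$. Now let $z'$ and $z$
run over the permutations of $\nu$ distinct numbers. Then $\Theta\neq0$ only for
$z'=z$, so these values form a non-singular $\nu!\times\nu!$ matrix. By
(\ref{Hdef}), $\HH$ is non-singular too.

\subsection{Number of solutions}

We now fix only $\nu$ distinct squared masses $x_1,\dots,x_\nu$ and consider the
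equations $P(x_i;z)=0$.

\medskip\noindent
{\bf ii)} {\it There are at most $(2k)!$ isolated complex solutions. For a
regular background and generic masses there are exactly $(2k)!$ solutions, all
finite and with non-zero Jacobian. They avoid any proper algebraic subset
$\Gamma$ of $(\PP^1)^\nu$ fixed in advance.}
\medskip

The bound is the multihomogeneous B\'ezout theorem \cite{MS,Fulton}: $\nu$
multilinear equations on $(\PP^1)^\nu$ have at most $\nu!$ isolated solutions,
and exactly $\nu!$ with multiplicity if the solution set is finite. For a
regular background, $P$ has finitely many roots at each point of $\Gamma$. The
$\nu$-tuples of such roots fill a set of dimension less than $\nu$, so generic
masses have no solution in $\Gamma$.

Write $P=P_0(x)P_1(x;z)$, where $P_0$ collects the factors independent of $z$.
No factor of $P_1$ is repeated, because $P$ is of degree one in each $z_j$. We
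may therefore include in $\Gamma$ the points at infinity and those where $P_1$
has a multiple root. Elsewhere the roots of $P_1$ are locally holomorphic in
$z$. Generic masses are not roots of $P_0$, and by Sard's theorem they are
regular values of these local maps. All solutions are thus simple, and there are
$\nu!$ of them.

\medskip\noindent
{\bf iii)} {\it Let $n\ge2k+1$. A generic background is regular, and for generic
$x_1,\dots,x_\nu$ the polynomial $\det\HH$ has $(n-2k)\,(2k)!$ roots in $x_0$,
all simple. They are the remaining squared masses of the $(2k)!$ solutions. Any
one further mass therefore selects a single solution, and the real roots are
exactly those with a physical solution.}
\medskip

Failure of regularity is an algebraic condition on $M_0$ and $M_0^*$, because
$(\PP^1)^\nu$ is projective. The degree of $\det\HH$ in $x_0$ is at most
$(n-\nu)\,\nu!$, and failure to have that many distinct roots is an algebraic
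condition as well. It is thus enough to give one example.

Start from $k$ blocks $\left(\begin{smallmatrix}X_a&1\\1&1\end{smallmatrix}\right)$.
Each contributes the factor $x^2-(X_aY_a+3)x+(X_a-1)(Y_a-1)$, whose homogenized
form never vanishes identically. Generic masses then give $\nu!$ simple
solutions. Add $n-\nu$ states with distinct masses $d_j>0$, $d_j^2\ne x_i$, and
couple each of them to the first $\nu$ states by a vector $\epsilon g$. For
small $\epsilon$ the background stays regular and there are still exactly $\nu!$
solutions, displaced by $O(\epsilon^2)$.

Let $S_0$ be the matrix (\ref{PS}) of the first $\nu$ states. Eliminating these
states gives the remaining masses of the solution near $z$ as
\begin{equation}
d_j-\frac{\epsilon^2}{2}\,(g^T,g^\dagger)\,S_0(d_j;z)^{-1}
\begin{pmatrix}g\\ g^*\end{pmatrix}+O(\epsilon^4).
\end{equation}
As a function of $g$, the quadratic form determines the symmetric matrix
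$S_0^{-1}$, and hence $z$. For generic $g$ and small $\epsilon\ne0$, all
$(n-\nu)\,\nu!$ remaining squared masses are therefore distinct. By i) they are
the roots of $\det\HH$, which completes the example. Finally, at a simple root
the null space of $\HH$ is one-dimensional, and i) gives the last assertions.

\subsection{Physical solutions, an illustration}

For $k=1$ write $P=p_0+Xp_++Yp_-+XYp_1$, and let $[abc]$ be the $3\times3$
determinant of the divided differences of $p_a,p_b,p_c$. Then
\begin{equation}
\HH=i\begin{pmatrix}[0{+}{-}]&[01{-}]\\ [0{+}1]&[{-}{+}1]\end{pmatrix},
\qquad X^*=-\frac{[0{+}1]}{[{-}{+}1]}\quad\hbox{if }[{-}{+}1]\neq0 .
\end{equation}
In the MSSM, ii) is the twofold solution of ref.~\cite{KM2}, and this formula is
the intersection of three circles of ref.~\cite{CKMZ}.

The bound $(2k)!$ cannot be lowered by asking for physical solutions only.
Consider a block in which $X$ has unit couplings to $\nu$ states of complex
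masses $d_j\ne0$. Take their moduli distinct, and their phases distinct modulo
$\pi$. With $D_j=x-|d_j|^2$, the polynomial of the block is
\begin{equation}
\prod_jD_j\;\Big\{x\Big(1-\sum_j\frac1{D_j}\Big)^2
-\Big|X+\sum_j\frac{d_j^*}{D_j}\Big|^2\Big\}.
\end{equation}
At $x=|d_j|^2$ it vanishes on a line $\re(Xd_j)={\rm const}$. Any two of these
lines cross transversally at one finite point and at infinity. For $x_j$ close
to $|d_j|^2$ but different from it, the lines become circles, any two of which
cross at two finite points. Generically no three circles share a point, since
$X$ has only two real components.

Now take $k$ copies of this block. The masses can be distributed among them, two
to each, in $(2k)!/2^k$ ways, and each distribution gives $2^k$ physical
solutions. All $(2k)!$ solutions are thus physical. Being simple, they remain so
under any small change of the background and of the masses.

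\section{The NMSSM inversion with phases}

The matrix (\ref{M5}) has $k=2$ and $n=5$. It is far from generic, so neither
regularity nor uniqueness follows from iii), and both have to be proved
directly.

\subsection{Analytical expressions}

Here $z=(X_1,X_S,Y_S,Y_1)$, with physical values $(M_1,M_S,M_S^*,M_1^*)$. We use
the homogeneous coordinates
\begin{align}
(\xi_0,\xi_1,\xi_+,\xi_-)&\propto(1,\,X_1Y_1,\,X_1,\,Y_1),\nonumber\\
(y_0,y_1,y_2,y_3,y_+,y_-)&\propto
(1,\,X_SY_S,\,\ell,\,\ell^2,\,\ell X_S,\,\ell Y_S),
\end{align}
which satisfy
\begin{equation}
\xi_0\xi_1=\xi_+\xi_-,\qquad y_0y_3=y_2^2,\qquad y_1y_3=y_+y_- .
\label{quadrics}
\end{equation}
With $M_2^+=M_2$ and $M_2^-=M_2^*$, define
\begin{gather}
D=x-|M_2|^2,\qquad D_1=\xi_0x-\xi_1,\qquad L_\pm=\sigma D+wM_2^\pm,\nonumber\\
q=(x-\sigma^2)D-2w(x+\sigma\,\re M_2)+w^2 ,
\end{gather}
and
\begin{align}
A_\infty&=D_1D,\qquad A_0=D_1(D-w)-b\,\xi_0D,\qquad
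A_\pm=D_1L_\pm+b\,\xi_\pm D,\nonumber\\
A&=D_1q-b(\xi_+L_-+\xi_-L_+)+b\,\xi_0\,[\,bD-2x(D-w)],\nonumber\\
B_\infty&=y_0x-y_1,\qquad B_0=B_\infty-y_2,\qquad
B_\pm=-\sigma B_\infty+y_\pm,\nonumber\\
B&=(x-\sigma^2)B_\infty+\sigma(y_++y_-)+y_3-2y_2x .
\label{AB}
\end{align}
One checks that $Dq=x(D-w)^2-L_+L_-$, that $AA_\infty=xA_0^2-A_+A_-$ and that
$BB_\infty=xB_0^2-B_+B_-$.

Eliminating the bino, wino and singlino from $S(p)$ leaves the two Higgsino
blocks
\begin{equation}
\mathsf A=\frac1{A_\infty}\begin{pmatrix}A_-&-pA_0\\-pA_0&A_+\end{pmatrix},
\qquad
\mathsf B=\frac1{B_\infty}\begin{pmatrix}B_-&-pB_0\\-pB_0&B_+\end{pmatrix},
\end{equation}
joined by $-\mu\cos2\beta$ times the unit matrix. Hence
$P=A_\infty B_\infty\det(\mathsf{AB}-\tau)$, that is
\begin{equation}
P=AB-\tau\,(A_+B_++A_-B_-+2xA_0B_0)+\tau^2A_\infty B_\infty ,
\label{P5}
\end{equation}
which is linear in $\xi$ and in $y$.

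Let $P_*=\prod_{i=0}^4(x-x_i)$ be the measured polynomial. The numerator of
(\ref{Theta}) is the $5\times5$ determinant of the coefficients of
$P(x;z^{[r]})-P_*(x)$, $r=0,\dots,4$. The matrix $\HH$ is then $24\times24$,
linear in the coefficients of $P_*$ and polynomial in $\ell$. Its null vector
has components $V_{b_2b_3b_4}\propto X_S^{b_2}Y_S^{b_3}Y_1^{b_4}$, so that
\begin{equation}
M_S=\frac{V_{100}}{V_{000}},\qquad M_1^*=\frac{V_{001}}{V_{000}} .
\label{read}
\end{equation}

\subsection{Reconstruction of $M_1$ and $M_S$}

Suppose first that $\lambda$ is known, for instance from the Higgs sector. The
two facts needed about (\ref{P5}) are proved in appendix A.1. The background is
regular whenever $\ell\sigma\ne0$. If also $\tau M_2\neq0$, the map from $z$ to
the spectrum is generically one-to-one for non-real $M_2$, and two-to-one for
real $M_2$. They lead to the following result, in which the chargino sector need
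not be generic.

\medskip\noindent
{\bf iv)} {\it Let $\lambda$, $\mu$, $M_2$, $\sin2\beta$ and $\cos2\beta$ be
known and non-zero. Five masses come from a complex solution if and only if they
obey the sum rule $\det\HH=0$. Four generic masses give exactly 24 complex
solutions.

If $\im M_2\ne0$, these predict 24 different values of the fifth squared mass
$x_0$, which are the eigenvalues of the Hermitian pencil
$\HH=\HH^{(0)}+x_0\HH^{(1)}$. The real eigenvalues give precisely the physical
solutions. For generic $M_1$ and $M_S$, the five masses determine both uniquely,
through eq.~(\ref{read}).

If $M_2$ is real, the five masses determine generic $(M_1,M_S)$ up to complex
conjugation.}
\medskip

The sum rule follows from i). By regularity $P$ is never zero, so if it is
divisible by $P_*$ it has degree five and $z$ is finite. The number 24 follows
from ii). For $\im M_2\ne0$, include in $\Gamma$ the points that share their
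spectrum with another point. The 24 solutions then have distinct $x_0$. As
$\det\HH$ has degree at most 24 in $x_0$, its roots are simple, and i) applies.
It also follows that the points $z$ for which the null space is larger form a
proper algebraic subset.

For real $M_2$ the exchange $X_a\leftrightarrow Y_a$ preserves $P$. The same
argument gives twelve distinct values of $x_0$, each with two solutions, and so
twelve double roots with two-dimensional null spaces. In each null space the
quadratic condition $V_{000}V_{002}=V_{001}^2$ picks out the two solutions,
since generically $X_1\ne Y_1$.

\subsection{Complete inversion, including $\lambda$}

When $\lambda$ is unknown, five real parameters remain, as many as there are
neutralino masses. We let $\ell$ be complex as well. A solution is now physical
if $z=\tilde z$ and $\ell>0$.

\medskip\noindent
{\bf v)} {\it Let $\mu$, $\sin2\beta$ and $\cos2\beta$ be non-zero, and let
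$M_2\notin\{0,\,-\sigma,\,w/\sigma\}$. Every spectrum, degenerate or not, has at
most 64 complex solutions $(z,\ell)$ with $\ell\ne0$. A generic spectrum has
exactly 64. The values of $\ell$ that occur are the non-zero roots of the
polynomial $\det\HH(\ell)$.

If $\im M_2\ne0$ and the spectrum is generic, these 64 values are distinct. Each
positive root then gives one physical solution through eq.~(\ref{read}), and
there are no others. If $M_2$ is real, a generic spectrum gives 32 values of
$\ell$, each with two solutions related by $X_a\leftrightarrow Y_a$.}
\medskip

The excluded values of $M_2$ are all real, and $M_2=w/\sigma$ would make a
chargino massless.

To count the solutions, let $Q\subset\PP^3$ be the surface and
$\YY\subset\PP^5$ the threefold defined by (\ref{quadrics}). They have degrees 2
and 4. On $Q\times\YY$, the requirement that $P$ be a multiple of $P_*$ consists
of five bilinear equations. Their B\'ezout number is
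\begin{equation}
\binom52\times2\times4=80 .
\end{equation}
At a solution, either $P\equiv0$ or the leading coefficient $\xi_0y_0$ of $P$ is
non-zero. In appendix A.2 we show that $P\equiv0$ at exactly two points. We also
show that, \emph{for every} $P_*$, each of them is an isolated solution of
multiplicity 8.

A projective curve of solutions would have to meet $\xi_0y_0=0$, since this is a
hyperplane section of $Q\times\YY$. It would then pass through one of the two
isolated points, which is impossible. The solution set is thus always finite,
and its part with $\xi_0y_0\neq0$ has total multiplicity
\begin{equation}
80-2\times8=64 .
\end{equation}
The points of this part with $y_2\ne0$ correspond one-to-one to the solutions
with $\ell\ne0$, which proves the bound. The locus $y_2=0$ has dimension four,
so a generic spectrum avoids it. By Sard's theorem the 64 solutions are then
simple.

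Appendix A.1 holds for any complex $\ell\ne0$. Hence, as in iv), such an $\ell$
belongs to a solution exactly when $\det\HH(\ell)=0$. For $\im M_2\ne0$, the
points $(z,\ell)$ at which the null space has dimension above one form a proper
algebraic subset, by section 4.2. A generic spectrum avoids it, and i) then
gives one solution for each root, physical when $\ell>0$. For real $M_2$ the
two-to-one property gives the 32 pairs in the same way.

For generic spectra with $\im M_2\neq0$, the existence of a positive root is
thus necessary and sufficient for consistency with the NMSSM. It plays the role
of the discriminant condition of ref.~\cite{KM2}. Together with
eq.~(\ref{charg}), this reconstructs every parameter of (\ref{M5}) from the
seven masses, one chargino mixing angle and $\tan\beta$. An independent
determination of $\lambda$ is needed only to choose among the positive roots.

\subsection{Four-mass ambiguities, an illustration}

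Many of the 24 solutions in iv) can be physical at once, so the fifth mass is
really needed. Start at $\tan\beta=1$, where $\tau=0$ and $P=AB$, with
\begin{equation}
B=(x-\mu^2)(x-|M_S|^2)+2\mu\ell\,\re M_S+\ell(\ell-2x).
\end{equation}
For $|M_2|\to\infty$, $A/D$ tends to the same expression with $\ell\to b$ and
$M_S\to-M_1$. Choose $\ell=b$, and let $x'\neq x''$ be the roots of $B$ for some
non-real $M_S$. These two roots fix $|M_S|^2$ and $\re M_S$ linearly, and so
give two simple physical solutions.

Now take $|M_2|$ large, $x_1\ne x_2$ close to $x'$, and $x_3\ne x_4$ close to
$x''$. There are four ways to assign one mass of each pair to $A$ and the other
to $B$. Each gives $2\times2$ physical solutions. All sixteen are distinct and
simple, because $B$ has no further root and the third root of $A$ is large. By
the implicit function theorem they persist in an open set of input values, which
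includes $\tan\beta\ne1$. The largest number of physical solutions for generic
input therefore lies between 16 and 24.

\section{Conclusion}

The analytic reconstruction of a complex bino mass extends to any number $k$ of
complex Majorana masses. The ambiguity left by $2k$ physical masses is at most
$(2k)!$-fold, and this is attained. Generically one more mass removes it, and
the answer is the null vector of a Hermitian matrix. In the NMSSM with known
$\lambda$ this gives an exact mass sum rule and, for generic $M_1$ and $M_S$, a
reconstruction that is unique up to CP conjugation. With $\lambda$ unknown, the
whole neutralino sector follows from the roots of one polynomial, with never
more than 64 solutions.

Some questions remain open. The numbers 24 and 64 count complex solutions, and
we have not determined whether all of them can be physical at once. The
uniqueness statements are generic, and do not cover points where all parameters
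are real, although the sum rule and the upper bounds do. Radiative corrections
and experimental errors have not been included. In their presence the present
solutions would serve as starting points for a fit.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: The NMSSM polynomial at infinity}

We denote by $[x^j]$ the coefficient of $x^j$ in (\ref{P5}), and assume
$\sigma\ne0$. One has $[x^5]=\xi_0y_0$, and when this vanishes
$[x^4]=-\xi_0y_1-\xi_1y_0$.

Suppose that $\xi_0=0$ and $y_0\ne0$. If $\xi_1\ne0$, then $P$ has degree four.
Otherwise only one of $\xi_\mp$ is non-zero, and
$P=-b\,\xi_\mp(L_\pm B+\tau DB_\mp)$ has degree three. Thus $P$ can have degree
below three, or vanish, only if $y_0=0$.

\subsection*{A.1 \ Fixed $\lambda$}

For fixed complex $\ell\ne0$ one has $y_2=\ell y_0$, $y_3=\ell^2y_0$ and
$y_+y_-=\ell^2y_0y_1$. Let $y_0=0$. If $\xi_0\ne0$, then either $y_1\ne0$ and
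$P$ has degree four, or $P=y_\pm(\sigma A-\tau A_\pm)$ has degree three. We are
left with $\xi_0=y_0=0$, where $\xi_+\xi_-=y_+y_-=0$. There $P$ is the bilinear
form with coefficients
\begin{equation}
\begin{array}{c|ccc}
 & y_1&y_+&y_-\\ \hline
\xi_1&x^3+\dots&-G_+&-G_-\\
\xi_-&bF_+&-b\sigma L_+&-bK_+\\
\xi_+&bF_-&-bK_-&-b\sigma L_-
\end{array}
\label{table}
\end{equation}
where
\begin{equation}
K_\pm=\mu^2D+\sigma wM_2^\pm,\quad
F_\pm=(x-\sigma^2)L_\pm-\sigma\tau D,\quad G_\pm=\sigma q-\tau L_\pm .
\end{equation}
The polynomials $F_\pm$ and $G_\pm$ are quadratic with leading coefficient
$\sigma$, while $L_\pm$ and $K_\pm$ have degree exactly one.

The degree of $P$ is below three only if $\xi_1y_1=0$. This condition defines
eight lines, which are mapped one-to-one onto the pencils
\begin{equation}
\langle F_\pm,L_\pm\rangle,\quad\langle F_\pm,K_\pm\rangle,\quad
\langle G_\pm,L_\pm\rangle,\quad\langle G_\pm,K_\mp\rangle .
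\label{pencils}
\end{equation}
In particular $P$ never vanishes identically, so the background is regular. We
obtain a holomorphic map $\Pi:(\PP^1)^4\to\PP^5$, $z\mapsto P$.

Assume now $\tau M_2\ne0$. The roots of $L_+$ and $K_+$,
\begin{equation}
x_L=|M_2|^2-wM_2/\sigma,\qquad x_K=|M_2|^2-\sigma wM_2/\mu^2 ,
\end{equation}
are then different. If $\im M_2\neq0$, the four numbers $x_L,x_L^*,x_K,x_K^*$
are all different.

Consider the point where only $\xi_-$ and $y_1$ are non-zero. Local coordinates
there are $\xi_0,\xi_1,y_+,y_-$. By (\ref{table}), $P$ has degree two, its
derivatives along $\xi_0$ and $\xi_1$ have degrees four and three, and those
along $y_\pm$ are multiples of $L_+$ and $K_+$. These five polynomials are
independent, so $\Pi$ is an immersion at this point. It is therefore an
immersion at generic points of the two lines through it, whose images are
$\langle F_+,L_+\rangle$ and $\langle F_+,K_+\rangle$.

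Each pencil in (\ref{pencils}) contains just one polynomial of degree one, up to
a factor. For non-real $M_2$, our two pencils can thus coincide only with
$\langle G_+,L_+\rangle$ and $\langle G_-,K_+\rangle$ respectively. This
requires $F_+-G_+$ to vanish at $x_L$, or $F_+-G_-$ to vanish at $x_K$. Now
\begin{align}
F_+-G_+&=w\,[(M_2+2\sigma)x+\tau M_2+\sigma^2M_2^*-\sigma w],\nonumber\\
F_+-G_-&=w\,[(M_2+2\sigma)x+\mu^2M_2^*-\sigma w],
\end{align}
so the two conditions are
\begin{align}
(M_2+\sigma)^2(\sigma M_2^*-w)+\sigma\tau M_2&=0,\label{c1}\\
(\mu^2M_2^*-\sigma w)\,[(M_2+\sigma)^2+\tau]&=0.\label{c2}
\end{align}
They never hold together. If $(M_2+\sigma)^2=-\tau$, the left side of (\ref{c1})
is $\tau[w+\sigma(M_2-M_2^*)]$, which has real part $\tau w$. If
$M_2=\sigma w/\mu^2$, it is $(\sigma^2\tau w/\mu^2)\,[1-(1+w/\mu^2)^2]$, which
is not zero either.

For non-real $M_2$, one of our two pencils therefore differs from the other
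seven. A generic point of it has a single preimage, at which $\Pi$ is an
immersion. Since $(\PP^1)^4$ is compact, all nearby points of the image also
have a single preimage. The image is irreducible, so $\Pi$ is generically
one-to-one.

For real $M_2$ the pencils coincide in pairs under $X_a\leftrightarrow Y_a$.
Since (\ref{c1}) and (\ref{c2}) still exclude each other, there is a point with
exactly two preimages, and $\Pi$ is an immersion at both. A generic point of the
image then has at most two preimages, and by the exchange symmetry it has
exactly two.

\subsection*{A.2 \ Unknown $\lambda$}

We assume the hypotheses of v) and look for the points of $Q\times\YY$ where
$P\equiv0$. As shown above $y_0=0$, and so $y_2=0$. If $y_1\ne0$, then $[x^4]=0$
gives $\xi_0=0$, next $[x^3]=0$ gives $\xi_1=0$, and then
$[x^2]=b\sigma y_1\xi_\mp\ne0$. Hence $y_1=0$ and $y_+y_-=0$.

Take $y_-=0$; the other case follows by exchanging the labels $\pm$. With
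$e=\sigma y_++y_3$ we have $P=eA-\tau y_+A_+$. If $e\ne0$, then $[x^3]=[x^2]=0$
give $\xi_0=\xi_1=0$. This leaves $P=-b\,\xi_-eL_+$ or
$P=-b\,\xi_+(eL_-+\tau y_+D)$, and neither vanishes, because $L_-$ and $D$ are
independent. So $e=0$ and $A_+\equiv0$, which forces $\xi_0=\xi_1=\xi_+=0$.
There are thus exactly two points, namely
\begin{equation}
\xi_-=1,\qquad y_+=1,\qquad y_3=-\sigma,
\end{equation}
with all other coordinates zero, and its image under the exchange of $\pm$.

At this point $Q\times\YY$ is smooth, with local coordinates
$\xi_0,\xi_1,y_1,y_2$ and $e=\sigma+y_3$. The others are $\xi_+=\xi_0\xi_1$,
$y_0=y_2^2/y_3$ and $y_-=y_1y_3$. The five equations are $P-\xi_0y_0P_*=0$.
Since $\xi_0y_0$ is of third order, $P_*$ plays no part up to second order. To
first order, eq.~(\ref{P5}) gives
\begin{equation}
P=-L_+\,\big\{\,b\,[e-(y_1+2y_2)x]+\tau(\xi_0x-\xi_1)\big\}+\dots
\end{equation}
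We take as the five equations the coefficients of $x,x^2,x^3,x^4$ and the value
at $x_L$. The first two have independent linear parts, which vanish when
\begin{equation}
be=\tau\xi_1,\qquad b(y_1+2y_2)=\tau\xi_0 .
\label{lin}
\end{equation}
The other three start at second order. On the subspace (\ref{lin}) their
quadratic parts are
\begin{align}
[x^4]&=-\xi_0(y_1+2y_2)=-\tau\xi_0^2/b,\nonumber\\
[x^3]&=b\,y_2^2\qquad\hbox{if }\xi_0=0,\nonumber\\
P(x_L)&=-e\,\xi_1\,q(x_L)=-\tau\xi_1^2\,q(x_L)/b\qquad\hbox{if }\xi_0=y_2=0 .
\end{align}
From $Dq=x(D-w)^2-L_+L_-$ one finds
\begin{equation}
q(x_L)=-\frac{w}{\sigma^2}\,(\sigma M_2^*-w)\,(M_2+\sigma)^2,
\end{equation}
which is non-zero by assumption. The five leading forms, of degrees $1,1,2,2,2$,
therefore vanish together only at the origin.

When the leading forms of a square system have no other common zero, the
solution is isolated and its multiplicity is the product of their degrees
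(ref.~\cite{Fulton}, corollary 12.4). The multiplicity is thus 8 for every
$P_*$. The same holds at the second point, with $M_2$ replaced by $M_2^*$.

\end{document}
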